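\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\perf}{{\operatorname{perf}}}
\newcommand{\ra}{\rightarrow}

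\begin{document}

\title[Franchetta's Conjecture over extension fields]
{The strong Franchetta Conjecture over extension fields, in arbitrary characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the generic $n$-pointed curve of genus $g$, in any characteristic. We show that the canonical class and the marked points still freely generate the group of rational points of its Picard scheme after every field extension of degree at most $g/2-2$. For $n\geq1$, new points do appear in degree at most $g-1$. If $g\geq10$, nothing new appears over the perfect closure of the maximal abelian extension, apart from one theta characteristic in characteristic two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be the function field of the moduli space $M_{g,n}$, where $g\geq3$, over a ground field of characteristic $p\geq0$. The generic curve $C$ over $F$ comes with its canonical class $K$ and its marked points $c_1,\ldots,c_n$. The \emph{strong Franchetta Conjecture} asserts that these classes form a basis of $\Pic_{C/F}(F)$.

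The question goes back to Franchetta \cite{Fr}. Over $\CC$ it was answered through the work of Harer \cite{Har}, Arbarello and Cornalba \cite{AC87}, Mestrano \cite{Me} and Kouvidakis \cite{Ko}. Schr\"oer \cite{Sch} proved the conjecture for all $p$ and $n$, and Fringuelli and Viviani \cite{FV} extended its weak form to $g<3$. Less is known about points with values in extension fields of $F$. Hain \cite{Hai} treated the extensions given by level structures over $\CC$. In genus four, the two trigonal pencils are defined over a quadratic extension. Voisin \cite{Vo26} has recently studied the quadratic points in this genus over $\CC$, following a question of Pirola. Fassina and Pirola \cite{FP} study sections of complex Picard bundles by means of infinitesimal invariants.

Our first aim is to prove the following strengthening of Schr\"oer's theorem, for all $p$ and $n$ (Theorem \ref{main}):
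\begin{quote}
\emph{If $F\subset L$ is any field extension with $[L:F]\leq g/2-2$, then $K,c_1,\ldots,c_n$ form a basis of $\Pic_{C/F}(L)$.}
\end{quote}
The extension may be inseparable, and it may be wildly ramified along arbitrary divisors. The linear growth of the bound is best possible. Indeed, the assertion fails for an extension of degree at most $g-1$ if $n\geq1$, and at most $2g-2$ if $n=0$. We do not determine the exact threshold.

Our second aim is to treat some infinite extensions. For $g\geq10$, the assertion remains true over the perfect closure of the maximal abelian extension of $F$, except that $K$ becomes divisible by two if $p=2$ (Theorem \ref{infinite}). Both results come from a statement on the Jacobian $J$ of $C$: every nontrivial Galois representation contained in $J(\bar F)\otimes\RR$ has dimension greater than $g/2-3$ (Theorem \ref{small}).

The emphasis is on positive characteristic. There a point of $J(L)$ need not lift to characteristic zero, and infinitesimal invariants see it only modulo $p$. We proceed as follows. A Galois representation in $J(\bar F)\otimes\RR$ has a second moment, which is a cohomology class on the moduli space. It is tautological by a theorem of Canning, Larson and Payne \cite{CLP}. Near a totally degenerate curve, this relation turns into a system of real quadratic equations, of the same shape as the Gauss equation for isometric immersions. We analyze the system for three dual graphs, and finish with the Hodge Index Theorem.

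Several of these ideas are borrowed. The use of an isotropy condition to bound the degree of a zero-cycle goes back to Mumford \cite{Mu69}, and was developed for abelian varieties by Pirola \cite{Pi} and Voisin \cite{Vo18}. Oort and de Jong \cite{OJ} carried Pirola's theorem on hyperelliptic curves over to positive characteristic. The class $\Psi$ below comes from the Faber--Pandharipande cycle. Its nonvanishing is due to Green and Griffiths \cite{GG}, and Yin \cite{Yin} proved it in all characteristics by degeneration. Flat bilinear forms were introduced by Cartan and Moore, see \cite{Mo}.

The paper is arranged as follows. Section 1 fixes notation, and Section 2 contains the linear algebra. In Section 3 we derive the Gauss equation. Section 4 applies it to curves in powers of the generic Jacobian. We introduce the second moment in Section 5 and exclude small representations in Section 6. Section 7 deals with torsion and with inseparability. The main theorems are deduced in Section 8, and Section 9 records what remains open.

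\section{Preliminaries}

Let $k$ be a ground field of characteristic $p\geq0$. \emph{In Sections 1--7 we assume that $k$ is algebraically closed.} Fix $g\geq3$ and $n\geq0$. Let $F=F_{g,n}$ be the function field of $M_{g,n}$, let $(C,c_1,\ldots,c_n)$ be the generic curve, and let $J$ be its Jacobian. We write $G_F=\Aut(\bar F/F)$ and $\Pic(C/L)=\Pic_{C/F}(L)$. Put $\xi=K/(2g-2)$, which is a class of degree one with rational coefficients. We shall use Schr\"oer's result (\cite{Sch}, Theorem 5.1):

\begin{theorem}\label{schroer}
The group $P=\Pic(C/F)$ is free with basis $K,c_1,\ldots,c_n$.
\end{theorem}

The monodromy of $J$ is as large as possible. For every prime $\ell\neq p$, the group $G_F$ acts on the Tate module through all of $\operatorname{Sp}_{2g}(\ZZ_\ell)$ (\cite{DM}, Section 5). If $p>0$, then $J$ is ordinary and $G_F$ acts on $J(\bar F)[p]$ through all of $\operatorname{GL}_g(\FF_p)$ (\cite{Ek}, see also \cite{AP}). In particular, $\End(J_{\bar F})=\ZZ$, and $J$ has no isotrivial factor.

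Fix a prime $\ell\neq p$ and an embedding of fields $\RR\subset\Ql$. Cohomology has coefficients in $\Ql$, and we suppress Tate twists. Consider a principally polarized abelian scheme over a scheme or Deligne--Mumford stack $S$ of finite type over $k$. Let $\HH$ be the local system of its Tate modules, and let $\omega\in H^0(S,\bigwedge^2\HH)$ be dual to the Weil pairing. A section $\alpha$ has a Kummer class $[\alpha]\in H^1(S,\HH)$. Two sections have a \emph{symbol}
$$
[\alpha][\beta]\in H^2(S,\textstyle\bigwedge^2\HH).
$$
The symbol is symmetric and bilinear, and we extend it to real linear combinations of sections. Let $\theta(\alpha,\beta)$ be one half of the pullback of the Poincar\'e divisor class along $(\alpha,\beta)$. Up to a universal nonzero factor, the Weil pairing maps $[\alpha][\beta]$ to the cohomology class of $\theta(\alpha,\beta)$.

Suppose that the abelian variety and the points are given over an algebraically closed field $\Omega\supset k$. We say that a relation between symbols \emph{holds over $\Omega$} if it holds on the spectrum of some finitely generated $k$-subalgebra of $\Omega$ over which the data are defined. Such relations specialize:

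\begin{lemma}\label{specialize}
Let $Y$ be an integral separated Deligne--Mumford stack of finite type over $k$, and $\VV$ a local system on $Y$. If $\alpha\in H^2(Y,\VV)$ vanishes on a dense open substack, then its pullback along any $\Omega$-valued point vanishes over $\Omega$.
\end{lemma}

\proof
Points with values in $\Omega$ lift along proper surjections. By \cite{dJ} we may therefore assume that $Y$ is a smooth variety, and that $\alpha$ vanishes outside a strict normal crossing divisor $\bigcup D_j$. By purity, $\alpha$ is a sum of Gysin images of classes $t_j\in H^0(D_j,\VV)$. Spread the point out to a morphism $S\ra Y$ with $S$ integral. After shrinking $S$, for each $j$ either $S$ misses $D_j$, or $S$ maps into $D_j$ and the normal bundle of $D_j$ is trivial on $S$. In both cases the Gysin image of $t_j$ pulls back to zero.
\qed

\section{Flat bilinear forms}

Let $R=\RR^r$ be Euclidean space, with $r\geq1$. By a \emph{matrix} with values in a real vector space we mean a bilinear map from $\RR^N\times\RR^N$ to that space. We write $I$ for the scalar identity matrix. For bilinear maps $\phi,\psi$ with values in a quadratic space, define $\phi\wedge\psi$ as the polarization of
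$$
(\phi\wedge\phi)(u,u';\tau,\tau')=
\langle\phi(u,\tau),\phi(u',\tau')\rangle-\langle\phi(u',\tau),\phi(u,\tau')\rangle.
$$
One calls $\phi$ \emph{flat} if $\phi\wedge\phi=0$. The next two lemmas belong to the theory in \cite{Mo}. We include their short proofs.

\begin{lemma}\label{cartan}
Let $B$ be flat. Choose $u$ such that $B(u,-)$ has maximal rank, and let $T$ and $S$ be the kernel and the image of this map. Then $B(\RR^N,T)\subset S\cap S^\perp$. In particular, a flat matrix with values in $R$ vanishes on $\RR^N\times T$ for some $T$ of codimension at most $r$.
\end{lemma}

\proof
Let $\tau\in T$. If $B(u',\tau)$ were not in $S$, then $B(u+tu',-)$ would have larger rank for small $t\neq0$. Moreover, flatness gives
$\langle B(u',\tau),B(u,\tau')\rangle=\langle B(u,\tau),B(u',\tau')\rangle=0$.
\qed

\begin{lemma}\label{moore}
Let $E$ be a nondegenerate real quadratic space with at most one negative eigenvalue and $\dim E<N$. Let $B$ be a flat matrix with values in $E$, and $\epsilon$ a linear form on $E$ with $\epsilon\circ B=I$. Then there is an isotropic vector $w$ with $\epsilon(w)=1$ that is orthogonal to all values of $B$. Moreover, $B-Iw$ is flat.
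\end{lemma}

\proof
Take $T$ and $S$ as in Lemma \ref{cartan}. Then $T\neq0$. The totally isotropic space $S\cap S^\perp$ has dimension at most one, and $\epsilon$ does not vanish on it. So it is spanned by a vector $w$ with $\epsilon(w)=1$, and $B(u',\tau)=I(u',\tau)w$ for all $\tau\in T$. Since $S\subset w^\perp$, we have $\dim T\geq2$.

Let $0\neq\tau\in T$ and suppose $I(u',\tau)=0$. Flatness gives
$$
I(\tau,\tau)\langle w,B(u',\tau')\rangle=\langle B(u',\tau),B(\tau,\tau')\rangle=0.
$$
As $\tau$ varies, such vectors $u'$ span $\RR^N$. So $w$ is orthogonal to all values of $B$. Subtracting $Iw$ therefore does not change their inner products.
\qed

\medskip
Call two matrices \emph{adjacent} if they agree on $\RR^N\times T$ for some hyperplane $T$. In the rest of this section, $\phi$ is a matrix with values in $R$.

\begin{proposition}\label{center}
Suppose $N\geq2r+2$, and $\phi\wedge\phi=I\wedge\psi$ for some scalar matrix $\psi$. Then there is a unique $e(\phi)\in R$ such that $\phi-Ie(\phi)$ is flat. Adjacent matrices of this kind have the same vector.
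\end{proposition}

\proof
The matrix $(\phi,I,\psi)$ is flat for the quadratic form $|x|^2-ab$ on $R\oplus\RR^2$. Lemma \ref{moore} gives $w=(e,1,|e|^2)$, and then $\phi-Ie$ is flat. Now suppose that $\phi'$ is adjacent or equal to $\phi$, and that $\phi'-Ie'$ is flat. By Lemma \ref{cartan}, the matrix $I(e-e')$ vanishes on $\RR^N\times T$ for some $T$ of codimension at most $2r+1$. Hence $e=e'$.
\qed

\begin{proposition}\label{umbilic}
Suppose $N\geq r+2$. Fix an invertible scalar matrix $D$ and a real number $q\neq0$. If $\phi\wedge\phi=qD\wedge D$, then there is a unique $e\in R$ with $|e|^2=q$ and $\langle e,\phi\rangle=qD$. Adjacent solutions have the same vector.
\end{proposition}

\proof
After a substitution in the first variable we may assume $D=I$. The matrix $(\phi,I)$ is flat for the form $|x|^2-qa^2$. Lemma \ref{moore} gives $w=(e,1)$. This $e$ has the two properties, and $\phi-Ie$ is flat. Let $\phi'$ be adjacent or equal to $\phi$, and suppose $|e'|^2=q$ and $\langle e',\phi'\rangle=qI$. By Lemma \ref{cartan} there is some $\tau\neq0$ with $\phi'(-,\tau)=I(-,\tau)e$. Pairing with $e'$ yields $\langle e,e'\rangle=q$, so $|e-e'|^2=0$.
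\qed

\begin{lemma}\label{rank}
Suppose $\phi\wedge\phi=\sum\lambda_{ab}D_a\wedge D_b$, where $(\lambda_{ab})$ is symmetric and the $D_a$ are scalar diagonal matrices with entries $D_{a,i}$. Put $G_{ij}=\sum\lambda_{ab}D_{a,i}D_{b,j}$. Then every submatrix of $G$ whose sets of row and column indices are disjoint has rank at most $r$.
\end{lemma}

\proof
Let $u$ and $u'$ be the sums of the basis vectors in the two index sets. Inserting $u,u'$ gives an equality of alternating forms in $\tau,\tau'$. The left side is a sum of $r$ forms of rank at most two. The rank of the right side is twice the rank of the submatrix.
\qed

\section{Totally degenerate curves}\label{degenerate}

Consider a stable $n$-pointed curve of genus $g$ over $k$ all of whose components are rational. Let $\Gamma$ be its dual graph, and $M=H_1(\Gamma,\ZZ)$. The base of the universal deformation is a power series ring over $k$. Choose coordinates such that each node $e$ has an equation $xy=t_e$, where the $t_e$ are distinct coordinates. Give the coordinates positive real weights that are linearly independent over $\QQ$. Let $W\subset\RR$ be the $\QQ$-span of the weights. We give the edge $e$ the weight $w_e$ of $t_e$ as its length.

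Let $\hat F$ be the completion of the field of fractions for the resulting monomial valuation $v$. Its residue field is $k$, and the weights form a basis of its value group. We have $F\subset\hat F$, and we embed $\bar F$ into an algebraic closure of $\hat F$.

We recall some facts on uniformization (\cite{BL}, \cite{BR}). Over $\hat F$, the Jacobian is the quotient of the split torus $\Hom(M,\mathbb{G}_m)$ by a lattice isomorphic to $M$. The valuation of the lattice point $z\in M$ is the homomorphism
$$
m(z):M\longrightarrow W,\qquad u\longmapsto\sum_e z_eu_ew_e.
$$
Taking valuations thus gives a homomorphism
$$
\trop:J(\bar F)\longrightarrow\Hom(M,W)/m(M).
$$
There is also a retraction $C(\bar F)\ra\Gamma$. Suppose that a divisor of degree zero retracts to the boundary of a sum of paths $z$. Then its image under $\trop$ is represented by $m(z)$, where an edge that is only partly traversed contributes the traversed length. We view elements of $\Hom(M,W)$ as bilinear forms on $M_\RR\times\Hom_\QQ(W,\RR)$.

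\begin{proposition}\label{gauss}
Let $\alpha_a\in J(\bar F)$, and let $\phi_a\in\Hom(M,W)$ represent $\trop(\alpha_a)$. Suppose that $\sum\lambda_{ab}[\alpha_a][\alpha_b]=0$ holds over $\bar F$, with real coefficients. Then
$$
\sum\lambda_{ab}\,\phi_a\wedge\phi_b=\sum_i m(z_i)\wedge\psi_i
$$
for a basis $z_i$ of $M$ and suitable real bilinear forms $\psi_i$.
\end{proposition}

\proof
The relation holds in the Galois cohomology of a finite extension $L$ of $\hat F$, over which the points lift to the torus. The residue field of $L$ is algebraically closed. So its Galois group is an extension of $\Hom(v(L^*),\ZZ_\ell)$ by a profinite group of order prime to $\ell$.

Extend all scalars to $\Ql$. The Tate module $V$ is an extension of $M$ by $M^*$. By Kummer theory, the Galois action is unipotent with logarithm
$$
V\longrightarrow M\stackrel{m}{\longrightarrow}W\otimes M^*\subset W\otimes V.
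$$
Hence the cohomology of $\bigwedge^2V$ is computed by the Koszul complex $\bigwedge^\bullet W\otimes\bigwedge^2V$ of this logarithm. The class $[\alpha_a]$ is the image of $\phi_a\in H^1(L,M^*)=W\otimes M^*$. So the given combination of symbols is represented, up to a universal nonzero factor, by
$$
\textstyle\sum\lambda_{ab}\,\phi_a\wedge\phi_b\in\bigwedge^2W\otimes\bigwedge^2M^*.
$$
Split the vector space $V$ as $M^*\oplus M$. The differential lowers the degree in $M$ by one. Thus the coboundaries in $\bigwedge^2W\otimes\bigwedge^2M^*$ come from $W\otimes M^*\otimes M$, and they are the sums $\sum m(z_i)\wedge\psi_i$. Finally, a system of real linear equations that is solvable over $\Ql$ is solvable over $\RR$.
\qed

\medskip
We shall use only a part of this equation. A \emph{bead} in $\Gamma$ is a pair of edges $e_i,e_i'$ joining the same two distinct vertices, oriented in the same direction. Suppose that we are given $N$ beads without common edges. Put $u_i=e_i-e_i'\in M$. Let $\tau_i$ be the linear form on $W$ with value $1$ on $w_{e_i}$, value $-1$ on $w_{e_i'}$, and value $0$ on the other weights. Restricting a representative of $\trop(\alpha)$ to the $u_i$ and $\tau_j$, we obtain an $N\times N$ matrix, which we call a \emph{matrix of $\alpha$}.

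For an integral $1$-chain $z$, the matrix of $m(z)$ is diagonal. Its $i$-th entry is $z_{e_i}+z_{e_i'}$, the flow of $z$ through the $i$-th bead. For a sum of paths, this description of the $i$-th row remains correct if no path ends in the interior of $e_i$ or $e_i'$.

Suppose that the removal of any one bead disconnects $\Gamma$. Then cycles have zero flow through every bead. So each point of $J(\bar F)\otimes\RR$ has a well-defined matrix, and \emph{every relation between symbols gives the same relation between the products $\wedge$ of the matrices}. A divisor of degree zero that retracts to vertices has a diagonal matrix, whose $i$-th entry is the degree of the part lying beyond the $i$-th bead. This applies to the canonical class as follows. Choose a rational section of the dualizing sheaf of the stable model that generates it at all nodes. Its divisor retracts to vertices, and has degree $\delta-2$ over a vertex of valence $\delta$.

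The main example is the \emph{chain}. It has vertices $o_1,\ldots,o_{g-1}$, a bead from $o_i$ to $o_{i+1}$ for $1\leq i\leq g-2$, and a loop at each of the two ends. The canonical class has degree two at every vertex. If $x$ retracts to $o_t$, then $x-\xi$ has the invertible diagonal matrix $D_t$ with entries
\begin{equation}\label{chain}
D_{t,i}=\frac{i}{g-1}\quad\text{for }i<t,\qquad
D_{t,i}=\frac{i}{g-1}-1\quad\text{for }i\geq t.
\end{equation}

Finally, we describe how matrices vary along a curve. Let $X$ be a smooth projective connected curve over $\bar F$. A \emph{skeleton} $\Sigma$ of $X$ is the dual graph of a semistable model. It is a finite connected graph with edge lengths in $W$. There is a retraction $X(\bar F)\ra\Sigma$, under which each vertex has infinitely many preimages. We may subdivide $\Sigma$ at the retraction of any point. For a morphism $f:X\ra J$, the map $\trop\circ f$ factors through a continuous map
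$$
\Sigma\longrightarrow\Hom(M,\RR)/m(M),
$$
which is affine with integral slope on each edge. The induced map $H_1(\Sigma,\ZZ)\ra M$ is the map on period lattices attached to the homomorphism of Jacobians (\cite{BL}, \cite{BR}). Along an edge of length $w$, a continuous lift changes by $\mu\otimes w$ for some $\mu\in\Hom(M,\ZZ)$. Here $w$ does not depend on $f$. Consequently, \emph{for any $R$-valued linear combination of morphisms $X\ra J$, the matrices at the two ends of an edge are adjacent}.

\section{Isotropic curves}

Fix vectors $A_1,\ldots,A_s\in R$ that are linearly independent over $\QQ$. Given a tuple $y=(y_1,\ldots,y_s)$ of points on a Jacobian, put
\begin{equation}\label{sigma}
\nu(y)=\sum_i y_i\otimes A_i=(\nu_1,\ldots,\nu_r),\qquad
\sigma(y)=\sum_{a=1}^r[\nu_a]^2.
\end{equation}
We call $y\in J(\bar F)^s$ \emph{isotropic} if $\sigma(y)=0$ holds over $\bar F$.

\begin{proposition}\label{necklace}
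Suppose $g\geq2r+3$. Then there is no curve in $J^s_{\bar F}$ on which all but finitely many points are isotropic.
\end{proposition}

\proof
Suppose that $f:X\ra J^s_{\bar F}$ is the normalization of such an irreducible curve. We take for $\Gamma$ the \emph{necklace}, in which $g-1$ vertices are joined cyclically by $N=g-1$ beads. The marked points may be placed anywhere. A cycle $z\in M$ has the same flow $\chi(z)$ through all beads, so $m(z)$ has matrix $\chi(z)I$. By Proposition \ref{gauss}, the matrix $\phi$ of $\nu(y)$ satisfies an equation $\phi\wedge\phi=I\wedge\psi$ whenever $y$ is isotropic, for any choice of representatives. Thus Proposition \ref{center} attaches a vector $e(\phi)\in R$ to it.

Take a closed edge path $\gamma$ in a skeleton $\Sigma$ of $X$, and lift $\trop\circ f$ continuously along it. Every vertex is the retraction of a point with isotropic image. So we obtain a sequence of matrices $\phi_0,\ldots,\phi_l$ as above, in which consecutive members are adjacent. Therefore $e(\phi_l)=e(\phi_0)$. On the other hand, $\phi_l=\phi_0+Ie$ with $e=\sum_i\chi(f_{i*}\gamma)A_i$, so $e(\phi_l)=e(\phi_0)+e$. Hence $e=0$.

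Since the $A_i$ are independent over $\QQ$, we get $\chi(f_{i*}\gamma)=0$ for all $i$ and $\gamma$. But some $f_i:X\ra J$ is nonconstant. The induced homomorphism of Jacobians is surjective because $J_{\bar F}$ is simple, so it has a section up to isogeny. Thus $f_{i*}:H_1(\Sigma,\ZZ)\ra M$ has finite cokernel. This contradicts $\chi\neq0$.
\qed

\section{The second moment of a representation}\label{moment}

Let $U\subset J(\bar F)\otimes\RR$ be a $G_F$-stable subspace of finite dimension $r\geq1$. The action factors through a finite group. Choose an invariant inner product and an orthonormal basis $\nu_1,\ldots,\nu_r$.

The smallest subspace of $J(\bar F)\otimes\QQ$ whose real span contains $U$ is again stable. Every point of $J(\bar F)$ has a nonzero multiple that is separable over $F$. So this subspace has a basis $y_1,\ldots,y_s$ of separable points that generate a $G_F$-stable subgroup. Then $(\nu_1,\ldots,\nu_r)=\nu(y)$ as in (\ref{sigma}), and the vectors $A_i$ are independent over $\QQ$ by minimality. The field of definition $F(y)$ is Galois over $F$, say of degree $\delta$.

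Let $\cC\ra\cM_g$ be the universal curve over the moduli stack, and $\cB=\cC^n$ its $n$-th fiber power. Let $\cJ\ra\cB$ be the universal Jacobian, $\pi:\cJ^s\ra\cB$ the projection, and $\cY\subset\cJ^s$ the closure of $y$. Formula (\ref{sigma}), applied to the universal point, defines a class $\sigma$ on $\cJ^s$. We call
$$
\Xi=\delta^{-1}\pi_*(\sigma\cup[\cY])\in H^2(\cB,\textstyle\bigwedge^2\HH)
$$
the \emph{second moment} of $U$. The Galois group acts on the $\nu_a$ by orthogonal matrices. Therefore $\pi^*\Xi=\sigma$ on a dense open substack of $\cY$.

There are some obvious classes in the same group. The class $\xi$ splits the total direct image of $\Ql$ along the universal curve into $\Ql\oplus\HH[-1]\oplus\Ql[-2]$. Thus a cycle of codimension two on $\cC^{n+2}$ has a K\"unneth component in $H^2(\cB,\HH\otimes\HH)$. We project it to $H^2(\cB,\bigwedge^2\HH)$ and call the result the \emph{middle component}. With a suitable normalization, the exterior product of two relative divisors $D,D'$ has middle component
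$$
[D-\deg(D)\xi]\,[D'-\deg(D')\xi].
$$
Put $a_j=[c_j-\xi]$. Let $\Psi$ be the middle component of $\Delta_*K$, where $\Delta$ is the diagonal of the last two factors. If $\sum m_xx$ is any canonical divisor on $C_{\bar F}$, then
\begin{equation}\label{psi}
\Psi=\sum m_x[x-\xi]^2\quad\text{over }\bar F.
\end{equation}
As usual, $\lambda$ denotes the Hodge class, $K_j$ the canonical class of the $j$-th factor, and $\Delta_{jl}$ the diagonal where two factors agree.

\begin{proposition}\label{tautological}
There are a real number $b$, a real symmetric matrix $(q_{jl})$, and a real linear combination $h$ of the divisor classes $\lambda,K_j,\Delta_{jl}$ on $\cB$ such that
$$
\Xi=b\Psi+\sum_{j,l=1}^nq_{jl}a_ja_l+h\omega.
$$
\end{proposition}

\proof
On a smooth alteration of $\cY$, the points $y_i$ come from divisors on the universal curve. Push their exterior products forward to $\cC^{n+2}$. This shows that $\Xi$ is the middle component of a cycle with real coefficients.

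Canning, Larson and Payne proved that $H^4$ and $H_4$ of the complex moduli stack $\overline{\cM}_{g,n}$ are spanned by tautological classes, for all $g$ and $n$ (\cite{CLP}, Theorem 1.5). The stack is smooth and proper over $\ZZ$, so the same holds for $\ell$-adic cohomology over $k$. Hence every cycle of codimension two on $\overline{\cM}_{g,n+2}$ has a tautological class. Its coefficients can be taken rational, because the class is determined by its intersection numbers with tautological cycles of dimension two. Restrict to the part over $\cM_g$, and push forward along the proper birational map to $\cC^{n+2}$. We find that the class of our cycle is a real polynomial in $\lambda$, $\kappa_2$, and the canonical and diagonal classes of $\cC^{n+2}$.

It remains to inspect the monomials. Those that do not involve both of the last two factors have middle component zero. The exterior products of two classes among $K,c_1,\ldots,c_n$ give $0$ or $a_ja_l$. They include $\Delta_*c_j$. The product of $\Delta$ with a divisor class $h$ from $\cB$ gives a multiple of $h\omega$. The only remaining monomial is $\Delta_*K=-\Delta^2$.
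\qed

\medskip
Divisor classes vanish on dense open subsets. In view of Lemma \ref{specialize}, the relation
\begin{equation}\label{relation}
\sigma=b\Psi+\sum q_{jl}a_ja_l
\end{equation}
therefore holds at every point of $\cY$ with values in an algebraically closed field.

\section{Small representations}

This section is devoted to the following result.

\begin{theorem}\label{small}
Let $U\subset J(\bar F)\otimes\RR$ be a $G_F$-stable subspace of dimension $r$. If $g\geq2r+6$, then $G_F$ acts trivially on $U$.
\end{theorem}

Suppose that this is false. Choose a counterexample with $n$ minimal and $U$ irreducible, and use the notation of Section \ref{moment}. We shall show in several steps that its second moment cannot exist.

For $1\leq j\leq n$, let $\Omega_j\subset\bar F$ be the algebraic closure of the subfield $F_{g,n-1}$ obtained by forgetting $c_j$. Let $X_j$ be the smooth projective curve over $\Omega_j$ with function field $\Omega_jF(y)$. It comes with a morphism to $J^s$, and it is a Galois covering of $C_{\Omega_j}$. Let $G_j$ be its Galois group.

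\begin{lemma}\label{invariants}
The group $G_j$ has no nonzero invariants in $U$.
\end{lemma}

\proof
It is a normal subgroup of the Galois group of $F(y)$ over $F$. So if it has nonzero invariants, it acts trivially on $U$. Then $U$ lies in $\operatorname{Mor}_{\Omega_j}(C,J)\otimes\RR$. The quotient of this space by the constant morphisms is $\End(J_{\Omega_j})\otimes\RR=\RR$, with trivial Galois action. Hence $U\subset J(\Omega_j)\otimes\RR$, contrary to the minimality of $n$.
\qed

\begin{proposition}\label{bzero}
We have $b=0$.
\end{proposition}

\proof
Let $\Gamma$ be the chain, with all marked points at $o_1$. Let $\phi$ be the matrix of $\nu(y)$, and put $q=\sum_{j,l}q_{jl}$. By (\ref{psi}) and (\ref{relation}),
$$
\phi\wedge\phi=2b\sum_{t=1}^{g-1}D_t\wedge D_t+qD_1\wedge D_1.
$$
From (\ref{chain}) we compute
$$
G_{ij}:=\sum_tD_{t,i}D_{t,j}=\frac{i(g-1-j)}{g-1}\qquad\text{for }i\leq j.
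$$
Consider the submatrix of $G$ with rows $1,3,\ldots,2r+3$ and columns $2,4,\ldots,2r+4$. It exists because $2r+4\leq g-2$. We claim that it is invertible.

The $j$-th column of $G$ consists of values of a continuous piecewise linear function on $[0,g-1]$ that vanishes at both ends and breaks exactly at $j$. Suppose that a linear combination of our columns vanishes at $1,3,\ldots,2r+3$. Then the corresponding function vanishes on $[0,2]$, next on $[2,4]$, and so on, and finally on $[2r+4,g-1]$. So it has no breaks, and the combination is trivial. This proves the claim.

The term $qD_1\wedge D_1$ adds a matrix of rank at most one to $2bG$. If $b\neq0$, we thus obtain a submatrix of rank at least $r+1$, contradicting Lemma \ref{rank}.
\qed

\begin{proposition}\label{qzero}
We have $\sum_{j,l}q_{jl}=0$.
\end{proposition}

\proof
Suppose that $q=\sum q_{jl}$ is nonzero, so $n\geq1$. We apply Section \ref{degenerate} to the field $\Omega_n=\bar F_{g,n-1}$. Let $\Gamma$ be the chain, with $c_1,\ldots,c_{n-1}$ at the vertex $o=o_{r+3}$, and put $D=D_{r+3}$. The vertex $o$ cuts the chain into two closed halves. Each half has at least $r+2$ beads.

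Let $x\in X_n(\Omega_n)$. Write $\phi_x$ for the matrix of $\nu$ at $x$, and $\bar x\in\Gamma$ for the retraction of the image of $x$ in $C$. If $\bar x$ lies in one half, restrict all matrices to the beads of the other half. There the matrices of all $c_j-\xi$, including $j=n$, coincide with $D$. So (\ref{relation}) gives $\phi_x\wedge\phi_x=qD\wedge D$ on these beads. Proposition \ref{umbilic} provides a vector $e_x\in R$ with $|e_x|^2=q$. If $\bar x=o$, then the equation holds for the set of all beads. The resulting vector serves for both halves, so $e_x$ is well defined.

Choose a skeleton $\Sigma$ of $X_n$ such that $x\mapsto\bar x$ is induced by a piecewise linear map $\Sigma\ra\Gamma$ (see \cite{ABBR}). After subdividing, each edge maps into one of the halves. The matrices at its ends are adjacent, so the ends have the same vector. Since $\Sigma$ is connected and may be subdivided further, $e=e_x$ does not depend on $x$.

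The map $x\mapsto e_x$ is equivariant for the action of $G_n$ on $R\simeq U$. So $e$ is invariant. Lemma \ref{invariants} gives $e=0$, which contradicts $|e|^2=q$.
\qed

\begin{proposition}\label{hzero}
We have $h=0$.
\end{proposition}

\proof
Enlarge $\cB$ to a smooth stack $\cB^+$ by adding the stable curves with one node and two smooth components of genera $3$ and $g-3$, where the $n$ points are smooth points on the component of genus $3$. These curves form a smooth divisor. The Jacobian extends to an abelian scheme over $\cB^+$, and the classes $a_j$ and $h$ extend. Let $\cY^+$ be the closure of $\cY$ over $\cB^+$, and use it to extend $\Xi$. Since $b=0$, purity shows that
\begin{equation}\label{boundary}
\Xi-\sum q_{jl}a_ja_l-h\omega
\end{equation}
is the Gysin image of a section of $\bigwedge^2\HH$ on the boundary divisor.

Put $\Omega=\bar F_{g-3,1}$. Let $(C',x')$ be the generic pointed curve over $\Omega$, with Jacobian $J'$ and Tate module $H'$. Let $\cT$ be the stack over $\Omega$ of smooth curves of genus $3$ with $n+1$ points, the last of which differs from the others. Gluing the last point to $x'$ gives a morphism $\cT\ra\cB^+$. Over $\cT$, the Jacobian has the constant factor $J'$. All sections $(2g-2)(c_j-\xi)$ project to the same constant point $(2g-8)x'-K_{C'}$ of $J'$.

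Let $Z\subset J'^s$ be the image of $\cY^+\times_{\cB^+}\cT$. By Lemma \ref{specialize}, the relation $\sigma=\sum q_{jl}a_ja_l$ holds at all $\Omega$-valued points of $\cY^+$. Project it to $J'$ and use Proposition \ref{qzero}. We see that all points of $Z(\Omega)$ are isotropic. Since $g-3\geq2r+3$, Proposition \ref{necklace} shows that the constructible set $Z$ is finite.

Now pull (\ref{boundary}) back to $\cT$, and project the coefficients to $\bigwedge^2H'$. The projection of $\sigma$ comes from $J'^s$. As $Z$ is finite, it vanishes on the support of the pullback of $[\cY^+]$. So $\Xi$ contributes zero. The $a_j$ contribute zero because their projections come from a constant point. The normal bundle of the boundary divisor has class $-K_{n+1}$ on $\cT$. We conclude that the restriction of $h$ is a multiple of $K_{n+1}$ in $H^2(\cT)$.

The classes $\lambda$, $K_j$, $\Delta_{jl}$ on $\cB^+$ restrict to the classes with the same names on $\cT$. Together with $K_{n+1}$, they are linearly independent in $H^2(\cT)$. This holds because the Hodge, cotangent and boundary classes form a basis of $H^2(\overline{\cM}_{3,n+1})$, see \cite{AC98} and \cite{Mor}. Hence $h=0$.
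\qed

\medskip
At this point we know that $\Xi=\sum q_{jl}a_ja_l$ on all of $\cB$. This allows us to compute intersection numbers.

\begin{lemma}\label{index}
We have $q_{jj}>0$, and $(2g-1)^2q_{jl}^2\leq q_{jj}q_{ll}$ for $j\neq l$.
\end{lemma}

\proof
Restrict $\Xi$ to the curve $C_{\Omega_j}$ on which only $c_j$ varies, and apply the Weil pairing. The class $\theta(c_j-\xi,c_j-\xi)$ has degree $g$ there. So $q_{jj}$ is a positive multiple of the degree of $\sum_a\theta(\nu_a,\nu_a)$ on $X_j$. The degree of $\theta$ is a positive definite quadratic form on the real span of the morphisms $X_j\ra J$, modulo constants. The $\nu_a$ are not constant by Lemma \ref{invariants}. Hence $q_{jj}>0$.

For the inequality we may assume $j=1$ and $l=2$. Consider the geometric generic fiber $C\times C$ of the projection $\cB\ra\cC^{n-2}$ that forgets $c_1,c_2$. Let $Y$ be a smooth projective model of a component of $\cY$ over it. Write $\beta_i=c_i-\xi$, and put $\beta=\beta_1+t\beta_2$ with $t\in\RR$. The trace of $\nu_a$ along $Y\ra C\times C$ vanishes by Lemma \ref{invariants}. So $\theta(\nu_a,\beta)$ has direct image zero, and it is orthogonal to the pullback of an ample class. The Hodge Index Theorem gives
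$$
\sum_a\theta(\nu_a,\beta)^2\leq0\quad\text{on }Y.
$$
The left side arises from $\sigma$ and $[\beta]^2$ by cup product and contraction with the Weil pairing. Sum over the components, and apply the projection formula. This replaces $\sigma$ by $\delta\,\Xi$. The classes $a_i$ with $i>2$ vanish on $C\times C$, so we obtain
$$
\sum_{i,i'\leq2}q_{ii'}\,\theta(\beta_i,\beta)\cdot\theta(\beta_{i'},\beta)\leq0.
$$

Let $f_1,f_2$ be the fiber classes of $C\times C$, and $\Pi=f_1+f_2-\Delta$. Then $\Pi\cdot f_i=0$ and $\Pi^2=-2g$. Numerically we have $\theta(\beta_i,\beta_i)=gf_i$ and $\theta(\beta_1,\beta_2)=\Pi/2$. The inequality becomes
$$
q_{11}t^2-2(2g-1)q_{12}t+q_{22}\geq0.
$$
It holds for all $t$, so the discriminant is not positive.
\qed

\medskip
\emph{Proof of Theorem \ref{small}:}
Suppose first that $n=0$. Then $\Xi=0$. So the direct image of $\sum\theta(\nu_a,\nu_a)$ has degree zero on all complete curves in $\cM_g$. The boundary of $M_g$ in its normalized Satake compactification has codimension at least two, so a general complete intersection curve lies in $M_g$. The degree on such a curve is a positive multiple of the sum of the N\'eron--Tate heights of the $\nu_a$. Since $J$ has no isotrivial factor, the height is positive definite on $J(F(y))\otimes\RR$ (see \cite{Co}, Section 9). This is a contradiction.

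Now suppose $n\geq1$. By Lemma \ref{index}, each principal submatrix of $(q_{jl})$ of size at most $2g-1$ becomes strictly diagonally dominant when it is rescaled to have unit diagonal. So it is positive definite. In view of Proposition \ref{qzero} we must have $n\geq2g$, and in particular $n\geq r+2$.

Let $\Gamma$ be a \emph{star} with $r+2$ arms. Each arm consists of two consecutive beads, oriented away from the center. For $j\leq r+2$, the point $c_j$ lies at the end of the $j$-th arm. The center carries $g-2r-4$ loops and the other marked points. The canonical class has degree $2$ at the middle vertex of an arm, and degree $0$ at its end. Thus $\xi$ has degree $1/(g-1)$ beyond each inner bead, and degree $0$ beyond each outer bead.

Apply Lemma \ref{rank} to the equation of matrices given by (\ref{relation}). Take the inner beads as rows and the outer beads as columns. We find that the matrix
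$$
\Bigl(q_{jl}-\frac1{g-1}\sum_{i=1}^nq_{il}\Bigr)_{1\leq j,l\leq r+2}
$$
has rank at most $r$. But it differs from a positive definite matrix of size $r+2$ by a matrix of rank at most one. This contradiction proves the theorem.
\qed

\section{Torsion points and inseparable points}

Theorem \ref{small} ignores torsion, and it gives no information on purely inseparable extensions. We now settle these two matters.

\begin{lemma}\label{torsion}
Let $F\subset F'$ be a Galois extension of degree at most $g!$. Then $J$ has no nonzero torsion point over the perfect closure of the maximal abelian extension of $F'$.
\end{lemma}

\proof
Let $l$ be any prime. The image of $G_F$ in the automorphism group of $J(\bar F)[l]$ contains $S=\operatorname{Sp}_{2g}(\FF_l)$ if $l\neq p$, and $S=\operatorname{SL}_g(\FF_p)$ if $l=p$. The image of $G_{F'}$ meets $S$ in a normal subgroup of index at most $g!$. Proper normal subgroups of $S$ are central, so their index is at least $2^{g(g-1)/2}>g!$. Hence the image of $G_{F'}$ contains $S$. Since $S$ is perfect, so does the image of the commutator subgroup of $G_{F'}$. But $S$ fixes no nonzero vector.
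\qed

\medskip
Let $F^\perf$ be the perfect closure of $F$. Suppose $p=2$, and let $f$ be a separating function on $C_{F^\perf}$. All multiplicities in the divisor of $df$ are even. Half of this divisor is a theta characteristic $\Theta\in\Pic(C/F^\perf)$, as observed by Mumford \cite{Mu71}. Put $P'=P+\ZZ\Theta$ if $p=2$, and $P'=P$ otherwise.

\begin{proposition}\label{perfect}
We have $\Pic(C/F^\perf)=P'$.
\end{proposition}

\proof
We may assume $p>0$. The group on the left is torsion free by Lemma \ref{torsion}. By Theorem \ref{schroer}, each of its elements is carried into $P$ by some power of $p$. So it suffices to show that $p\beta\in P'$ implies $\beta\in P'$. Write
$$
2p\beta=mK+2\sum m_jc_j,
$$
where $m$ is even if $p\neq2$. We have to show that $p$ divides $m$ and all $m_j$.

Add a further marked point $c_0$, and subtract multiples of it to give all classes degree zero. Let $E$ be an ordinary elliptic curve over $k$, and $\epsilon\in E(k(E))$ its generic point. Over $k(E)$, consider stable curves of compact type in which $E$ is attached at its origin to a smooth main component. In the first kind of curve, $c_j$ lies at $\epsilon$ and all other marked points lie on the main component. In the second kind, an elliptic tail is attached at $\epsilon$ and all marked points lie on the main component.

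The base of the universal deformation of such a curve is a power series ring over $k(E)$. It is dominated by a valuation ring with the same residue field and the same field of fractions. Extend the valuation to the perfect closure, specialize $\beta$, and project to $E$. This gives a point $\beta_E\in E(k(E)^\perf)$. In the first case $c_j$ specializes to $\epsilon$, and in the second case $K$ specializes to $2\epsilon$. The other generators specialize to zero. So $2p\beta_E=2m'\epsilon$, where $m'=m_j$ or $m'=m$.

Regard $\beta_E$ and $\epsilon$ as morphisms $E'\ra E$, where $\epsilon$ is now a purely inseparable isogeny. On the associated homomorphisms we get $p\beta_E=m'\epsilon$. If $p$ did not divide $m'$, the separable degree of the right side would be prime to $p$. This is impossible, because multiplication by $p$ on $E$ has separable degree $p$.
\qed

\begin{proposition}\label{theta}
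Suppose $p=2$. If $\Theta$ is defined over a finite extension $L$ of $F$, then $[L:F]\geq2^{(g+2)/3}$.
\end{proposition}

\proof
Let $\Gamma$ be a trivalent graph of genus $g$ without loops or multiple edges, and put $\hat L=L\hat F$. Choose an $\hat F$-rational point $x$ that retracts to a vertex. The class $K-(2g-2)x$ is divisible by two in $J(\hat L)$. It is represented by a divisor that retracts to the vertices, with odd degree over each of them. Hence there is an integral $1$-chain $z$, whose boundary is odd at every vertex, such that
$$
\tfrac12\sum z_eu_ew_e\in v(\hat L^*)\qquad\text{for all }u\in M.
$$
This formula defines a homomorphism $M/2M\ra v(\hat L^*)/v(\hat F^*)$. Its kernel consists of the cycles modulo two that are supported on the edges where $z_e$ is even. Every vertex lies on zero or two such edges. So these edges form disjoint circuits, and there are at most $(2g-2)/3$ of them. The image therefore has at least $2^{(g+2)/3}$ elements, and $[L:F]$ is at least this large.
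\qed

\section{The Franchetta Conjecture over extension fields}

From now on the ground field $k$ is arbitrary. The groups $P$ and $P'$ are defined as before. For a finite separable extension $F\subset F'$, let $F'^{\operatorname{ab}}$ be its maximal abelian extension.

\begin{theorem}\label{infinite}
Let $F\subset F'$ be a separable extension of degree $d$.
\begin{enumerate}
\item If $g\geq2d+4$, then $\Pic(C/F'^{\perf})=P'$.
\item If $g\geq4d+6$, then $\Pic(C/(F'^{\operatorname{ab}})^\perf)=P'$.
\end{enumerate}
Here $P'$ is free with basis $K,c_1,\ldots,c_n$ if $p\neq2$, and with basis $\Theta,c_1,\ldots,c_n$ if $p=2$.
\end{theorem}

\proof
Both groups contain $P'$. Forming composita with $\bar k$ can only enlarge them, and it does not increase $d$. So we may assume that $k$ is algebraically closed. Let $\alpha$ be a point of the group in question, and put $\nu=\alpha-\deg(\alpha)\xi\in J(\bar F)\otimes\RR$.

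In the first case, the span of the conjugates of $\nu$ is a quotient of a permutation representation of degree $d$. Its nontrivial irreducible summands have dimension at most $d-1$. In the second case, $\nu$ lies in a sum of real representations of $G_{F'}$ of dimension at most two. Each of them generates a representation of $G_F$ of dimension at most $2d$. In both cases, Theorem \ref{small} shows that $\nu$ is invariant under $G_F$.

Hence $\gamma\alpha-\alpha$ is a torsion point for every $\gamma\in G_F$. Apply Lemma \ref{torsion} to the Galois closure of $F'$, which has degree at most $d!$. It gives $\gamma\alpha=\alpha$. So $\alpha$ is defined over $F^\perf$, and Proposition \ref{perfect} applies.
\qed

\medskip
We arrive at the main result.

\begin{theorem}\label{main}
Let $k$ be a field, let $g\geq3$ and $n\geq0$, and let $C$ be the generic $n$-pointed curve of genus $g$ over the function field $F$ of $M_{g,n}$. Let $F\subset L$ be a field extension with
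$$
[L:F]\leq\frac g2-2.
$$
Then the canonical class and the marked points form a basis of $\Pic_{C/F}(L)$.
\end{theorem}

\proof
Again we may assume that $k$ is algebraically closed. Apply Theorem \ref{infinite} to the separable closure of $F$ in $L$. It gives $P\subset\Pic(C/L)\subset P'$. This finishes the proof if $p\neq2$. If $p=2$, then $P$ has index two in $P'$. The class $\Theta$ is not defined over $L$ by Proposition \ref{theta}, because $2^{(g+2)/3}>g/2$.
\qed

\begin{remark}\label{sharp}
The bound has the correct order of magnitude in every characteristic. For $n=0$, take a point in the support of an effective canonical divisor. It gives a class of degree one over an extension of degree at most $2g-2$.

For $n=1$ and $g\geq4$, we first note that $c_1$ is the only rational point of $C$. Indeed, a rational point $x$ satisfies $x-c_1=m(K-(2g-2)c_1)$ for some integer $m$. Place $c_1$ at the vertex $o_1$ of the chain. The matrix of the right side has diagonal entries $2m(g-1-i)$. For the left side, all diagonal entries except at most one are $0$ or $1$. So $m=0$.

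Now choose an effective divisor in the class $K-(g-1)c_1$. It has degree $g-1$, and it differs from $(g-1)c_1$ by Theorem \ref{schroer}. Hence it contains a nonrational closed point of degree at most $g-1$. This gives a nonrational point of $\Pic^1_{C/F}$, which stays nonrational over $F_{g,n}$ for all $n\geq1$.
\end{remark}

\section{Open problems}

The following questions are not answered here.

\medskip
(1) Suppose $p>0$ and $n\geq1$. What is the least degree of a nonrational closed point of $\Pic_{C/F}$? By Theorem \ref{main} and Remark \ref{sharp}, it is greater than $g/2-2$ and at most $g-1$. The argument for Proposition \ref{bzero} cannot close this gap. For odd $g$, the equation $\phi\wedge\phi=2\sum D_t\wedge D_t$ has a solution with $r=(g-3)/2$. It is given by the matrices $D_{2t-1}+D_{2t}$, whose sum is zero.

\medskip
(2) Is the least degree equal to $2g-2$ if $n=0$ and $g$ is large? This fails for $g=4$ and $g=6$, where the generic curve has two trigonal and five tetragonal pencils, respectively.

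\medskip
(3) Does the strong Franchetta Conjecture hold at the generic points of the $p$-rank strata in $M_g$? The nonordinary strata have no totally degenerate curves in their closure, so a different method would be needed.

\begin{thebibliography}{99}

\bibitem{AP}
J.\ Achter, R.\ Pries:
Monodromy of the $p$-rank strata of the moduli space of curves.
Int.\ Math.\ Res.\ Not.\ (2008), no.\ 15.

\bibitem{ABBR}
O.\ Amini, M.\ Baker, E.\ Brugall\'e, J.\ Rabinoff:
Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta.
Res.\ Math.\ Sci.\ 2 (2015), Art.\ 7.

\bibitem{AC87}
E.\ Arbarello, M.\ Cornalba:
The Picard groups of the moduli spaces of curves.
Topology 26 (1987), 153--171.

\bibitem{AC98}
E.\ Arbarello, M.\ Cornalba:
Calculating cohomology groups of moduli spaces of curves via algebraic geometry.
Publ.\ Math.\ IH\'ES 88 (1998), 97--127.

\bibitem{BR}
M.\ Baker, J.\ Rabinoff:
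The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves.
Int.\ Math.\ Res.\ Not.\ (2015), 7436--7472.

\bibitem{BL}
S.\ Bosch, W.\ L\"utkebohmert:
Degenerating abelian varieties.
Topology 30 (1991), 653--698.

\bibitem{CLP}
S.\ Canning, H.\ Larson, S.\ Payne:
Extensions of tautological rings and motivic structures in the cohomology of $\overline{\cM}_{g,n}$.
Forum Math.\ Pi 12 (2024); arXiv:2307.08830.

\bibitem{Co}
B.\ Conrad:
Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem.
Enseign.\ Math.\ 52 (2006), 37--108.

\bibitem{DM}
P.\ Deligne, D.\ Mumford:
The irreducibility of the space of curves of given genus.
Publ.\ Math.\ IH\'ES 36 (1969), 75--109.

\bibitem{Ek}
T.\ Ekedahl:
The action of monodromy on torsion points of Jacobians.
In: Arithmetic algebraic geometry (Texel, 1989), pp.\ 41--49.
Progr.\ Math.\ 89. Birkh\"auser, Boston, 1991.

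\bibitem{FP}
L.\ Fassina, G.\ P.\ Pirola:
A few remarks on sections of the Picard bundle of family of curves.
arXiv:2602.14888.

\bibitem{Fr}
A.\ Franchetta:
Sulle serie lineari razionalmente determinate sulla curva a moduli generali di dato genere.
Matematiche (Catania) 9 (1954), 126--147.

\bibitem{FV}
R.\ Fringuelli, F.\ Viviani:
On the Picard group scheme of the moduli stack of stable pointed curves.
arXiv:2005.06920.

\bibitem{GG}
M.\ Green, P.\ Griffiths:
An interesting $0$-cycle.
Duke Math.\ J.\ 119 (2003), 261--313.

\bibitem{Hai}
R.\ Hain:
Torelli groups and geometry of moduli spaces of curves.
In: Current topics in complex algebraic geometry, pp.\ 97--143.
MSRI Publ.\ 28. Cambridge Univ.\ Press, Cambridge, 1995.

\bibitem{Har}
J.\ Harer:
The second homology group of the mapping class group of an orientable surface.
Invent.\ Math.\ 72 (1983), 221--239.

\bibitem{dJ}
A.\ J.\ de Jong:
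Smoothness, semi-stability and alterations.
Publ.\ Math.\ IH\'ES 83 (1996), 51--93.

\bibitem{Ko}
A.\ Kouvidakis:
The Picard group of the universal Picard varieties over the moduli space of curves.
J.\ Differential Geom.\ 34 (1991), 839--850.

\bibitem{Me}
N.\ Mestrano:
Conjecture de Franchetta forte.
Invent.\ Math.\ 87 (1987), 365--376.

\bibitem{Mo}
J.\ D.\ Moore:
Submanifolds of constant positive curvature I.
Duke Math.\ J.\ 44 (1977), 449--484.

\bibitem{Mor}
A.\ Moriwaki:
The $\QQ$-Picard group of the moduli space of curves in positive characteristic.
Internat.\ J.\ Math.\ 12 (2001), 519--534.

\bibitem{Mu69}
D.\ Mumford:
Rational equivalence of $0$-cycles on surfaces.
J.\ Math.\ Kyoto Univ.\ 9 (1969), 195--204.

\bibitem{Mu71}
D.\ Mumford:
Theta characteristics of an algebraic curve.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 4 (1971), 181--192.

\bibitem{OJ}
F.\ Oort, A.\ J.\ de Jong:
Hyperelliptic curves in abelian varieties.
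J.\ Math.\ Sci.\ 82 (1996), 3211--3219.

\bibitem{Pi}
G.\ P.\ Pirola:
Curves on generic Kummer varieties.
Duke Math.\ J.\ 59 (1989), 701--708.

\bibitem{Sch}
S.\ Schr\"oer:
The strong Franchetta Conjecture in arbitrary characteristics.
Internat.\ J.\ Math.\ 14 (2003), 371--396; arXiv:math/0203186.

\bibitem{Vo18}
C.\ Voisin:
Chow rings and gonality of general abelian varieties.
Ann.\ H.\ Lebesgue 1 (2018), 313--332.

\bibitem{Vo26}
C.\ Voisin:
On the Chow ring of very general abelian varieties and a question of Pirola.
arXiv:2607.07053.

\bibitem{Yin}
Q.\ Yin:
The generic nontriviality of the Faber--Pandharipande cycle.
Int.\ Math.\ Res.\ Not.\ (2015), 1263--1277.

\end{thebibliography}
\end{document}
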